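\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Somewhere dense orbits of abelian semigroups]{Somewhere dense orbits of finitely generated abelian semigroups of operators on topological vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


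\begin{abstract}
Abels and Manoussos described the somewhere dense orbits of finitely generated abelian semigroups of invertible matrices. We remove the assumption of finite dimension. On every Hausdorff topological vector space such an orbit is dense in an open cone which contains a whole connected component of the set of cyclic vectors. If any two generators are algebraically dependent, the orbit is dense in the complex case, and it is dense in an explicit finite union of orthants in the real case. This last hypothesis cannot be dropped: we construct two commuting invertible operators on complex Hilbert space with an orbit which is neither dense nor nowhere dense.
\end{abstract}

\maketitle

\section{Introduction}

The study of somewhere dense orbits of linear operators goes back to P.S. Bourdon and N.S. Feldman \cite{BF}. An orbit is called \textit{somewhere dense} if its closure has an interior point. They proved that a somewhere dense orbit of a single operator is dense; see \cite{We} for spaces which are not locally convex and \cite{CP} for one-parameter semigroups. In \cite{Fe} Feldman turned to finitely generated abelian semigroups. He showed that the same conclusion holds on $\C^n$, that it fails on real spaces, and that it holds in general under an additional spectral condition. He asked whether it can fail on a complex Hilbert space, and whether the closure of a somewhere dense orbit in a real space is invariant under positive scalars.

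In finite dimension the picture is complete. The main theorem of H. Abels and A. Manoussos \cite[Theorem 1.1]{AM1} concerns a finitely generated commutative semigroup $S\subset GL(n,\R)$ and a point $x$ with a somewhere dense orbit. It says that the Zariski closure $G$ of $S$ is mapped diffeomorphically onto the open set $Gx$, and that $\overline S$ is a group containing the identity component $G^0$. The orbit closures were determined in \cite{AM2}, and A. Ayadi and H. Marzougui \cite{AyM} proved invariance under positive scalars on $\R^n$; see also \cite{Sh}. These proofs depend on Lie groups or on normal forms of matrices.

In this paper we treat \textit{arbitrary Hausdorff topological vector spaces}. Let $V\neq 0$ be such a space over $\K=\R$ or $\C$, let $L(V)$ be the algebra of continuous linear operators on $V$ and let $GL(V)$ be its group of units. All our semigroups contain the identity. For a commutative subsemigroup $S$ of $L(V)$ let $A$ be the linear span of $S$, and let
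\[
\Omega=\{v\in V\,;\, Av \text{ is dense in } V\}
\]
be the set of \textit{cyclic vectors}. Let $G$ be the centralizer of $S$ in $GL(V)$ with the topology of pointwise convergence, and let $G^0$ be the connected component of the identity in $G$. In the situation of \cite{AM1} this group $G$ is the Zariski closure of $S$ and $\Omega$ is its open orbit; see section 6. So the following theorem extends \cite[Theorem 1.1]{AM1}.

\begin{theorem}\label{general}
Let $S\subset L(V)$ be the semigroup generated by commuting operators $T_1,\ldots,T_k$. Let $x\in V$ have a somewhere dense orbit and let $U$ be the interior of $\overline{Sx}$.
\begin{enumerate}
\item[(a)] $U$ is invariant under $G^0$, in particular under positive scalars.
\item[(b)] If $S\subset GL(V)$, then $\overline{Sx}=\overline U$, and $U$ contains the connected component of $x$ in $\Omega$, in particular the set $G^0x$.
\item[(c)] If $S\subset GL(V)$ and the orbit of $x$ becomes nowhere dense whenever one of the $T_i$ is omitted, then $\overline{Sx}$ is invariant under the group generated by $S$.
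\end{enumerate}
\end{theorem}

Thus Feldman's question about positive scalars has an affirmative answer for invertible operators on every space.

We call commuting operators $T,T'$ \textit{algebraically dependent} if $p(T,T')=0$ for some non-zero polynomial $p$ over $\K$. Under the following hypothesis, which amounts to saying that $A$ has Krull dimension at most one, we can compute the orbit closure. By an \textit{eigenform} of $S$ we mean a non-zero continuous linear form $l$ on $V$ such that $l\circ s\in\K\, l$ for every $s\in S$.

\begin{theorem}\label{curve}
Let $S\subset L(V)$ be the semigroup generated by commuting operators $T_1,\ldots,T_k$, any two of which are algebraically dependent. Let $x\in V$ have a somewhere dense orbit.
\begin{enumerate}
\item[(a)] If $\K=\C$, then $Sx$ is dense in $V$.
\item[(b)] If $\K=\R$, there are only finitely many eigenforms $l_1,\ldots,l_r$ of $S$ with $l_i(x)=1$, and $r\leq k-1$. For $\varepsilon\in\{\pm1\}^r$ define the orthant
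\[
V_\varepsilon=\{v\in V\,;\,\varepsilon_il_i(v)>0 \text{ for } i=1,\ldots,r\}.
\]
The vectors $(\sgn l_i(sx))_{i}$, where $s\in S$ has dense range, form a subgroup $E$ of $\{\pm1\}^r$. The set $\overline{Sx}$ is the union of $\bigcup_{\varepsilon\in E}\overline{V_\varepsilon}$ and a nowhere dense set. The latter can be omitted if every $T_i$ has dense range.
\end{enumerate}
\end{theorem}

The hypothesis holds automatically if $\dim V<\infty$ and is void if $k=1$. So theorem \ref{curve} is a common generalization of the finite dimensional results and of the theorem of Bourdon and Feldman. One would like to have it without any hypothesis. This is false already for $k=2$.

\begin{theorem}\label{example}
Let $\rho>1$. On the separable infinite dimensional complex Hilbert space there are commuting invertible operators $T_1,T_2$ with $\|T_i^{\pm1}\|\leq\rho$ and a vector $x$ with the following properties.
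\begin{enumerate}
\item[(a)] The closure of $\{T_1^aT_2^bx\,;\,a,b\geq0\}$ contains the ball of radius $1$ with center $x$.
\item[(b)] The set $\{T_1^aT_2^bx\,;\,a,b\in\mathbb Z\}$ does not meet the open ball of radius $1$ with center $T_2x-x$.
\item[(c)] The group generated by $T_1$ and $T_2$ has no dense orbit at all.
\end{enumerate}
\end{theorem}

This answers Feldman's question about complex Hilbert space with the smallest possible number of operators. We should mention that an example with finitely many operators was announced in the dissertation \cite{Wi}, see also \cite{WMK}. According to the abstract of \cite{Wi}, it is obtained by extending Feldman's results from real to complex Hilbert space. We have not been able to examine that construction and make no use of it. By theorem \ref{curve}, no complex example can be a direct sum of matrices and polynomials in one operator. Table \ref{table} summarizes the situation.

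\begin{table}[ht]
\caption{The closure of a somewhere dense orbit of a finitely generated abelian semigroup $S\subset GL(V)$.}\label{table}
\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
\textbf{Hypothesis} & \textbf{Complex case} & \textbf{Real case}\\
\hline\hline
$\dim V<\infty$ & $V$ \cite{Fe} & union of closed orthants \cite{AM2}\\
\hline
one generator & $V$ \cite{BF,We} & $V$ \cite{BF,We}\\
\hline
Krull dimension $\leq1$ & $V$ & union of closed orthants\\
\hline
none & a cone, possibly $\neq V$ & a cone, possibly not such a union\\
\hline
\end{tabular}
\end{center}
\end{table}

The paper is organized as follows. In section 2 we adapt the boundary argument of \cite{BF}, which was carried over to semigroups in \cite{Fe}, so that it applies to all cyclic vectors and needs no spectral assumption. In section 3 we deduce theorems \ref{general} and \ref{curve}. Section 4 contains a result about zeros of holomorphic functions of two variables, from which we obtain theorem \ref{example} in section 5. The idea of completing a polynomial algebra in a norm which forces high powers to be close to prescribed polynomials comes from the work of C.J. Read \cite{Re}; see also \cite{DR} and \cite{BM}. The new point is the result of section 4, which keeps the orbit away from a ball. In section 6 we recover the theorem of Abels and Manoussos, give further applications and state what remains open.

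\section{The boundary of the closure of a stable orbit contains no cyclic vector}

Let $S$ be a commutative subsemigroup of $L(V)$. We call a point $y\in V$ \textit{stable} for $S$ if $y\in\Int\overline{Ssy}$ for every $s\in S$. Note that every point with a somewhere dense orbit is cyclic, since a subspace with an interior point is all of $V$.

\begin{theorem}\label{boundary}
Let $y$ be stable for $S$. Put $F=\overline{Sy}$ and $U=\Int F$, and let $C$ be the commutant of $S$ in $L(V)$. Then $Cv\cap U=\emptyset$ for every $v\in F\setminus U$.
\end{theorem}

\begin{proof}
Let $N=V\setminus U$. This is the closure of the open set $V\setminus F$. Since $Ay$ is dense, $N$ is also the closure of $Ay\setminus F$.

We first show that $sN\subset N$ for $s\in S$. Let $a\in A$ and suppose that $say\in F$. Then $aSsy\subset F$, so $ay\in a\overline{Ssy}\subset F$ by stability. Thus $s$ maps $Ay\setminus F$ into $V\setminus F$, and the claim follows by passing to closures. Hence
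\begin{equation}\label{first}
c\in C \text{ and } cy\in N \quad\Longrightarrow\quad cF\subset N,
\end{equation}
because $cSy=Scy\subset N$. Next we claim that
\begin{equation}\label{second}
c\in C \text{ and } cy\in F \quad\Longrightarrow\quad cN\subset N.
\end{equation}
Indeed, if $a\in A$ and $ay\notin F$, then $c(ay)=a(cy)\in aF\subset N$ by \eqref{first}. These points $ay$ are dense in $N$, which gives \eqref{second}.

Now let $v\in F\cap N$ and $c\in C$. Since $V=N\cup F$, one of \eqref{first} and \eqref{second} applies, and in either case $cv\in N$.
\end{proof}

\begin{corollary}\label{component}
Let $S'$ be a subsemigroup of $S$ and let $y$ be stable for $S'$. Let $\Omega$ be the set of cyclic vectors of $S$. Then $y\in\Omega$, and $\Int\overline{S'y}$ contains the connected component of $y$ in $\Omega$.
\end{corollary}

\begin{proof}
The point $y$ is cyclic for $S'$, hence for $S$. The span $A$ of $S$ commutes with $S'$. So by theorem \ref{boundary} no point of $\Omega$ lies on the boundary of $\overline{S'y}$. Thus $\Omega\cap\Int\overline{S'y}$ is open and closed in $\Omega$, and it contains $y$.
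\end{proof}

Finite generation enters through the following lemma.

\begin{lemma}\label{stable}
Let $S$ be generated by commuting operators $T_1,\ldots,T_k$, and let $O$ be a non-empty open subset of $\overline{Sx}$. Then there is a point $y\in Sx\cap O$ which is stable for the semigroup $S'$ generated by some subset of $\{T_1,\ldots,T_k\}$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\ldots,k\}$ let $S_I$ be generated by the $T_i$ with $i\in I$. Choose $I$ minimal such that $O'=O\cap\Int\overline{S_Iy_0}$ is non-empty for some $y_0\in Sx$. For $s=\prod_{i\in I}T_i^{n_i}$ we have
\[
S_Iy_0\subset S_Isy_0\cup\bigcup_{i\in I}\,\bigcup_{0\leq j<n_i}S_{I\setminus\{i\}}T_i^jy_0 .
\]
By minimality, none of the finitely many closed sets $\overline{S_{I\setminus\{i\}}T_i^jy_0}$ has an interior point in $O$. Hence they cannot cover a non-empty open subset of $O$. It follows that $O'\subset\overline{S_Isy_0}$ for every $s\in S_I$. So every $y\in S_Iy_0\cap O'$ is stable for $S'=S_I$.
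\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}

\noindent\textit{Proof of Theorem \ref{general}.} Left translations of $G$ are homeomorphisms, so $G^0$ is a subgroup. For $y\in\Omega$ the set $G^0y$ is a connected subset of $\Omega$.

(a) By lemma \ref{stable} and corollary \ref{component}, the points $y\in U$ with $G^0y\subset\overline{Sx}$ are dense in $U$. So $gU\subset\overline{Sx}$ for $g\in G^0$. Since $gU$ is open, $gU\subset U$.

(b) Lemma \ref{stable} gives a point $y=tx$, $t\in S$, which is stable for some $S'$. As $t$ is a homeomorphism commuting with $S'$, the point $x$ is itself stable for $S'$. By corollary \ref{component} the set $U$ contains the component of $x$ in $\Omega$. For $s\in S$ the set $sU$ is open and contained in $\overline{Sx}$, so $sx\in sU\subset U$. Hence $\overline{Sx}=\overline U$.

(c) The hypothesis forces $S'=S$ in the proof of (b). So $x\in\overline{Ssx}=s\overline{Sx}$ for every $s\in S$. Thus $s^{-1}x\in\overline{Sx}$, and therefore $s^{-1}\overline{Sx}\subset\overline{Sx}$. \qed

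\medskip

For theorem \ref{curve} we have to find large connected subsets of $\Omega$. In the next two lemmas $S$ is generated by commuting operators $T_1,\ldots,T_k$ and $Sx$ is somewhere dense. The algebra $A$ is finitely generated, hence Noetherian. We call an ideal $I$ of $A$ \textit{thin} if the subspace $IV$ is not dense in $V$.

\begin{lemma}\label{thin}
An element of $A$ fails to have dense range if and only if it lies in a thin prime ideal.
\end{lemma}

\begin{proof}
If $JV$ is dense, then $IV\subset\overline{IJV}$ for every ideal $I$. So a product of two ideals which are not thin is not thin. Suppose $aV$ is not dense. Then $Aa$ is thin, so it is contained in an ideal $\fp$ which is maximal among the thin ideals. Clearly $\fp\neq A$. If $b,c\notin\fp$, then $(\fp+Ab)(\fp+Ac)$ is not thin, so $bc\notin\fp$. Hence $\fp$ is prime. The converse is obvious.
\end{proof}

\begin{lemma}\label{maximal}
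Let $\fm$ be a maximal ideal of $A$ which is thin, and let $\chi:A\to A/\fm$ be the quotient map. Then there is a continuous linear map $l:V\to A/\fm$ with $l(ax)=\chi(a)$ for all $a\in A$. There are at most $k-1$ such ideals $\fm$.
\end{lemma}

\begin{proof}
By the Nullstellensatz the field $A/\fm$ is $\R$ or $\C$. The map $a\mapsto ax$ induces a homomorphism of $A$-modules from $A/\fm$ to the non-zero Hausdorff space $V/\overline{\fm V}$. Its image is dense and finite dimensional, so it is onto. It is injective since $A/\fm$ is a field. This gives $l$.

Let $\fm_1,\ldots,\fm_n$ be distinct ideals of this kind. By the Chinese remainder theorem the map $(l_1,\ldots,l_n):V\to\prod A/\fm_i$ is onto, hence open. So the image of $S$ in $\prod A/\fm_i$ is somewhere dense. Discard the points which have a zero coordinate and apply $\log|\cdot|$ to each coordinate. We obtain a somewhere dense subset of a subgroup of $\R^n$ with at most $k$ generators. A subgroup with at most $n$ generators is a lattice or lies in a hyperplane. Hence $n\leq k-1$.
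\end{proof}

\noindent\textit{Proof of Theorem \ref{curve}.} For every prime ideal $\fp$ the quotient field of $A/\fp$ has a transcendence basis consisting of images of some $T_i$. So its transcendence degree is at most one, and every prime ideal of $A$ is minimal or maximal. There are only finitely many minimal primes. By lemma \ref{maximal}, there are thus only finitely many thin primes.

Let $\fm_1,\ldots,\fm_r$ be the thin primes of real codimension one in $A$, and let $\chi_i:A\to\R$ and $l_i:V\to\R$ be the corresponding maps. If $\K=\C$, then $r=0$. Let $\K=\R$. The identity $l_i(av)=\chi_i(a)l_i(v)$ holds for $v\in Ax$, hence for all $v$, so $l_i$ is an eigenform with $l_i(x)=1$. Conversely, an eigenform $l$ with $l(x)=1$ defines a homomorphism $a\mapsto l(ax)$ with thin kernel, and is determined by it. So the $l_i$ are the forms of the theorem, and $r\leq k-1$. From now on we treat both cases together, with the convention that $V$ is the only orthant if $r=0$.

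For $\varepsilon\in\{\pm1\}^r$ let $A_\varepsilon=\{a\in A\,;\,\varepsilon_i\chi_i(a)>0\text{ for all }i\}$, and let $A_\varepsilon^*$ be the set of its elements with dense range. By lemma \ref{thin}, the set $A_\varepsilon^*$ is obtained from the convex set $A_\varepsilon$ by removing finitely many subspaces of real codimension at least two. Any finite subset of $A$ lies in a finite dimensional real subspace $B$ which meets each of these subspaces in codimension at least two. For such $B$ the set $A_\varepsilon^*\cap B$ is connected and dense in the open convex set $A_\varepsilon\cap B$. It follows that $A_\varepsilon^*x$ is connected and dense in $A_\varepsilon x=Ax\cap V_\varepsilon$, hence in $V_\varepsilon$. Moreover $A_\varepsilon^*x\subset\Omega$, since $Aax=aAx$ is dense whenever $a$ has dense range.

For $s\in S$ with dense range put $\sigma(s)=(\sgn\chi_i(s))_i$. These vectors form a subsemigroup $E$ of the finite group $\{\pm1\}^r$, hence a subgroup. By lemma \ref{stable} some point $y=tx$, $t\in S$, is stable for a subsemigroup of $S$. As $Ay\subset tV$ is dense, $t$ has dense range, so $y\in A^*_{\sigma(t)}x$. By corollary \ref{component} the set $\overline{Sx}$ contains $A^*_{\sigma(t)}x$, and hence $V_{\sigma(t)}$. If $s\in S$ has dense range, then $sV_{\sigma(t)}=sV\cap V_{\sigma(s)\sigma(t)}$ is dense in $V_{\sigma(s)\sigma(t)}$. Since $E$ is a group, $\overline{Sx}$ contains $\overline{V_\varepsilon}$ for every $\varepsilon\in E$.

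Conversely, let $s\in S$. If $s$ has dense range, then $sx\in V_{\sigma(s)}$. If not, then $sx\in\overline{T_iV}$ for a generator $T_i$ whose range is not dense. These finitely many proper closed subspaces form a closed nowhere dense set. This proves (a) and (b). \qed

\section{Free zeros of holomorphic functions survive a monomial relation}

We shall obtain the Hilbert space of theorem \ref{example} by completing the Laurent polynomials in $z$ and $w$. In order to make a monomial close to a polynomial $\beta$ we have to add large multiples of $\theta=z^nw^m-\beta$ to the unit ball. In order to keep all monomials away from $w-1$ we make sure that every function in the ball around $w-1$ has a zero. A zero persists if $\theta$ vanishes there too, and for this $\beta$ should not vanish on the whole zero curve. This suggests the following definition.

Fix $\rho>1$ and let $R=\{w\in\C\,;\,\rho^{-1}<|w|<\rho\}$. Let $\cO$ be the Fr\'echet space of holomorphic functions on $R\times R$, with the topology of locally uniform convergence. Let $\cB\subset\cO$ and $q\in\cO$. We call $p=(z_0,w_0)\in R\times R$ a \textit{$\cB$-free zero} of $q$ if
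\[
|z_0|=1,\qquad q(p)=0,\qquad \partial_wq(p)\neq0,
\]
and no $b\in\cB$ vanishes identically on the germ at $p$ of the curve $\{q=0\}$.

\begin{theorem}\label{step}
Let $\cQ$, $\cB$ and $\cH$ be compact subsets of $\cO$ and let $\beta\in\cB$. Suppose that every $q\in\cQ$ has a $\cB$-free zero. Then there are integers $m,n\geq1$ such that, for $\theta=z^nw^m-\beta$, every function in $\cQ+\cH\theta$ has a $(\cB+\cO\theta)$-free zero.
\end{theorem}

We shall first choose $m$ and then take $n$ much larger. We begin with some facts about limits of curves.

\begin{observation}\label{graph}
Let holomorphic functions $f_n$ converge to $f$ uniformly near $p\in\C^2$, where $f(p)=0$ and $\partial_wf(p)\neq0$. Then there are arbitrarily small bidiscs $\Delta\times\Delta'$ with center $p$ in which the zero sets of $f$, and of $f_n$ for large $n$, are graphs of holomorphic functions $\omega,\omega_n:\Delta\to\Delta'$. The derivatives $\partial_wf$ and $\partial_wf_n$ have no zeros on the respective graphs, and $\omega_n\to\omega$ uniformly.
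\end{observation}

\begin{proof}
Let $p=(z_0,w_0)$. Choose $\Delta'$ such that $w_0$ is the only zero of $f(z_0,\cdot)$ in $\overline{\Delta'}$, and then $\Delta$ such that $f$ has no zero on $\overline\Delta\times\partial\Delta'$. Now use the argument principle and the formula $\omega_n(z)=\frac1{2\pi i}\int_{\partial\Delta'}w\,\frac{\partial_wf_n}{f_n}\,dw$.
\end{proof}

For a holomorphic function $f$ on an open subset of $\C^2$ let $Y(f)$ be the set of zeros of $f$ at which $df\neq0$. It is a complex manifold of dimension one.

\begin{lemma}\label{chain}
Let $f_n\to f$ locally uniformly, and let $p,p'$ lie in the same connected component of $Y(f)$. Let $p_n\to p$ and $p_n'\to p'$ be zeros of $f_n$. Then $p_n$ and $p_n'$ lie in the same connected component of $Y(f_n)$ for large $n$.
\end{lemma}

\begin{proof}
Apply observation \ref{graph}, interchanging the variables if necessary. Every point of $Y(f)$ is the center of arbitrarily small bidiscs in which, for large $n$, the zeros of $f_n$ form a non-empty connected subset of $Y(f_n)$. Cover a path from $p$ to $p'$ in $Y(f)$ by a chain $B_1,\ldots,B_t$ of such bidiscs, with $p\in B_1$, $p'\in B_t$ and $B_i\cap B_{i+1}\cap Y(f)\neq\emptyset$. For large $n$ each $B_i\cap B_{i+1}$ contains a zero of $f_n$, and the claim follows.
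\end{proof}

For the rest of the section we keep the hypotheses of theorem \ref{step}.

\begin{lemma}\label{count}
Let $p=(z_0,w_0)$ be a $\cB$-free zero of $q$ and let $q_n\to q$ in $\cO$. Let $\omega_n:\Delta\to\Delta'$ describe the zeros of $q_n$ as in observation \ref{graph}, and let $\Delta_0\subset\Delta$ be a closed disc with center $z_0$. Then there is an integer $M$ such that for all $n\geq M$ and all $b\in\cB$ the function $b(z,\omega_n(z))$ has at most $M$ zeros in $\Delta_0$. In particular, $(z_0,\omega_n(z_0))$ is a $\cB$-free zero of $q_n$ for large $n$.
\end{lemma}

\begin{proof}
Otherwise there are $n_j\to\infty$ and $b_j\in\cB$ such that $b_j(z,\omega_{n_j}(z))$ has more than $j$ zeros in $\Delta_0$. We may assume that $b_j\to b\in\cB$. By Hurwitz's theorem the limit $b(z,\omega(z))$ vanishes identically. This is impossible, since $p$ is $\cB$-free.
\end{proof}

The next lemma determines $m$.

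\begin{lemma}\label{choice}
There is an integer $m\geq1$ such that every $q\in\cQ$ has a $\cB$-free zero $p=(z_0,w_0)$ with $\beta(p)\neq0$ and with the following property. For every $h\in\cH$ with $h(p)\neq0$, the meromorphic function
\[
\Phi(w)=w^{-m}\Bigl(\beta(z_0,w)-\frac{q(z_0,w)}{h(z_0,w)}\Bigr),\qquad w\in R,
\]
\begin{enumerate}
\item[(a)] takes a value of modulus one, and
\item[(b)] has non-zero winding number along some loop in $R$ which avoids its zeros and poles.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that for every $m$ there is a function $q_m\in\cQ$ without such a zero. Passing to a subsequence, we have $q_m\to q\in\cQ$. Let $p=(z_0,w_0)$ be a $\cB$-free zero of $q$. By the identity theorem, the nearby zeros of $q$ with $|z|=1$ are $\cB$-free as well, and $\beta$ does not vanish at all of them. So we may assume that $\beta(p)\neq0$. Take $\Delta'$ and $\omega_m$ as in observation \ref{graph} and put $w_m=\omega_m(z_0)$. By lemma \ref{count}, for large $m$ the point $(z_0,w_m)$ is a $\cB$-free zero of $q_m$, and $\beta(z_0,w_m)\neq0$. Hence there is $h_m\in\cH$ with $h_m(z_0,w_m)\neq0$ such that the corresponding function $\Phi_m$ violates (a) or (b). We may assume that $h_m\to h$.

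Now restrict all functions to the line $z=z_0$. Put $f_m=\beta h_m-q_m$ and $f=\beta h-q$, so that $f_m\to f$ and
\[
\Phi_m=\frac{f_m}{w^mh_m}.
\]
Neither $f_m$ nor $h_m$ vanishes at $w_m$. They have no common zero in $\Delta'$, for this would be a zero of $q_m$, and $w_m$ is the only zero of $q_m$ in $\Delta'$. We show that $\Phi_m$ satisfies (a) and (b) for large $m$, which is a contradiction. Note that (b) holds if $\Phi_m$ has a zero or a pole. Since $R$ is connected, (a) holds if $|\Phi_m|$ takes a value in $[0,1)$ and a value in $(1,\infty]$.

\textit{Case 1: $h\equiv0$.} Then $f=-q$ has a simple zero at $w_0$. So $f_m$ has a zero in $\Delta'$, and this is a zero of $\Phi_m$. On the other hand $\Phi_m(w)\to\infty$ at any point with $|w|<1$ and $f(w)\neq0$.

\textit{Case 2: $f\equiv0$.} Then $q=\beta h$, so $h$ has a simple zero at $w_0$. So $h_m$ has a zero in $\Delta'$, and this is a pole of $\Phi_m$. On the other hand $\Phi_m(w)\to0$ at any point with $|w|>1$ and $h(w)\neq0$.

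\textit{Case 3: $fh\not\equiv0$.} At a point where $fh\neq0$ we have $\Phi_m(w)\to\infty$ if $|w|<1$ and $\Phi_m(w)\to0$ if $|w|>1$. This gives (a). Choose a circle in $R$ with center $0$ on which $fh$ has no zero, and let $d$ be the winding number of $f/h$ along it. For large $m$ the winding number of $\Phi_m$ along this circle is $d-m\neq0$. This gives (b).
\end{proof}

We fix this $m$. The following function will arise as a limit for $n\to\infty$.

\begin{lemma}\label{limit}
Let $q\in\cQ$, let $p=(z_0,w_0)$ be as in lemma \ref{choice} and let $h\in\cH$. Define
\[
\Psi(\zeta,w)=q(z_0,w)+h(z_0,w)\bigl(e^\zeta w^m-\beta(z_0,w)\bigr),\qquad (\zeta,w)\in\C\times R,
\]
and $\Sigma=\{\zeta\in\C\,;\,e^\zeta w_0^m=\beta(p)\}$. Then some connected component of $Y(\Psi)$ contains infinitely many points of $\Sigma\times\{w_0\}$, and also a point $(\zeta^*,w^*)$ with $\operatorname{Re}\zeta^*=0$ and $\partial_w\Psi(\zeta^*,w^*)\neq0$.
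\end{lemma}

\begin{proof}
The set $\Sigma$ is a coset of $2\pi i\mathbb Z$, since $\beta(p)\neq0$. Suppose first that $h(p)=0$. Then $\Psi$ vanishes on $\C\times\{w_0\}$. The entire function
\[
\zeta\mapsto\partial_w\Psi(\zeta,w_0)=\partial_wq(p)+\partial_wh(p)\bigl(e^\zeta w_0^m-\beta(p)\bigr)
\]
is non-zero on $\Sigma$. So the set $X$ on which it is non-zero is connected, contains $\Sigma$ and meets the imaginary axis. The component of $Y(\Psi)$ containing $X\times\{w_0\}$ is as required.

Now let $h(p)\neq0$, and let $\Phi$ be as in lemma \ref{choice}. Remove from $R$ the zeros of $h(z_0,\cdot)$ and of $(\beta h-q)(z_0,\cdot)$. The remaining set $R'$ is connected and contains $w_0$. On $\C\times R'$ we have
\[
\Psi(\zeta,w)=h(z_0,w)\,w^m\bigl(e^\zeta-\Phi(w)\bigr).
\]
So $\{(\zeta,w)\in\C\times R'\,;\,e^\zeta=\Phi(w)\}$ is contained in $Y(\Psi)$. It is a covering space of $R'$ whose fiber over $w_0$ is $\Sigma\times\{w_0\}$. Let $Y_0$ be one of its components. By (b) there is a loop in $R'$, based at $w_0$, along which $\Phi$ has winding number $d\neq0$. Its lifts join $(\zeta,w_0)$ to $(\zeta+2\pi id,w_0)$, so $Y_0$ contains infinitely many points of the fiber.

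By (b) the function $\Phi$ is not constant, hence it is open. So by (a) the set $\{|\Phi|=1\}$ is uncountable, and it contains a point $w^*\in R'$ with $\Phi'(w^*)\neq0$. Take for $(\zeta^*,w^*)$ any point of $Y_0$ over $w^*$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{step}.} Put $\theta_n=z^nw^m-\beta$. Suppose that for every $n$ there are $q_n\in\cQ$ and $h_n\in\cH$ such that $q_n+h_n\theta_n$ has no $(\cB+\cO\theta_n)$-free zero. Passing to a subsequence, we have $q_n\to q\in\cQ$ and $h_n\to h\in\cH$. Take $p=(z_0,w_0)$ and $\Psi$ as in lemma \ref{limit}, and take $\omega_n$, $\Delta_0$ and $M$ as in lemma \ref{count}.

Since $|z_0|=1$, we can choose $z_n\to z_0$ with $z_n^n=1$. Consider the locally biholomorphic maps
\[
\pi_n(\zeta,w)=(z_ne^{\zeta/n},w),\qquad |\operatorname{Re}\zeta|<n\log\rho,\quad w\in R .
\]
Then $\theta_n\circ\pi_n=e^\zeta w^m-\beta\circ\pi_n$. Hence the functions $\Psi_n=(q_n+h_n\theta_n)\circ\pi_n$ converge to $\Psi$ locally uniformly on $\C\times R$. By lemma \ref{limit} there are distinct $\zeta_0,\ldots,\zeta_M\in\Sigma$ such that the points $(\zeta_j,w_0)$ and $(\zeta^*,w^*)$ lie in one component of $Y(\Psi)$. We now find zeros of $\Psi_n$ near these points.

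The functions $\zeta\mapsto\theta_n\bigl(z_ne^{\zeta/n},\omega_n(z_ne^{\zeta/n})\bigr)$ converge locally uniformly to $e^\zeta w_0^m-\beta(p)$. By Hurwitz's theorem they have zeros $\zeta_{j,n}\to\zeta_j$. Put
\[
z_{j,n}=z_ne^{\zeta_{j,n}/n},\qquad p_{j,n}=(\zeta_{j,n},\omega_n(z_{j,n})).
\]
Both $q_n$ and $\theta_n$ vanish at $\pi_n(p_{j,n})$. So $\Psi_n(p_{j,n})=0$, and $p_{j,n}\to(\zeta_j,w_0)$. For large $n$ the numbers $z_{0,n},\ldots,z_{M,n}$ are distinct and lie in $\Delta_0$. Furthermore, observation \ref{graph} gives zeros $p_n^*=(\zeta^*,w_n^*)\to(\zeta^*,w^*)$ of $\Psi_n$ with $\partial_w\Psi_n(p_n^*)\neq0$. By lemma \ref{chain}, for large $n$ the points $p_n^*,p_{0,n},\ldots,p_{M,n}$ lie in one component $Y_n$ of $Y(\Psi_n)$. Fix such an $n\geq M$.

The point $\pi_n(p_n^*)$ is a zero of $q_n+h_n\theta_n$ with non-zero $w$-derivative, and its first coordinate has modulus one because $\operatorname{Re}\zeta^*=0$. By assumption it is not $(\cB+\cO\theta_n)$-free. So there are $b\in\cB$ and $u\in\cO$ such that $(b+u\theta_n)\circ\pi_n$ vanishes on $Y_n$ near $p_n^*$. By the identity theorem it vanishes on all of $Y_n$. Since $\theta_n$ vanishes at $\pi_n(p_{j,n})$, we obtain
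\[
b(z_{j,n},\omega_n(z_{j,n}))=0\qquad\text{for } j=0,\ldots,M .
\]
These are $M+1$ zeros in $\Delta_0$, contrary to lemma \ref{count}. \qed

\section{Proof of Theorem 1.3}

We keep the notation of section 4. For a Laurent series $f=\sum f_{ab}z^aw^b$ put
\[
\|f\|_0^2=\sum_{a,b\in\mathbb Z}|f_{ab}|^2\rho^{2|a|+2|b|},
\]
and let $K=\{f\,;\,\|f\|_0\leq1\}$. By the Cauchy--Schwarz inequality the series in $K$ converge on $R\times R$ and are uniformly bounded on compact subsets. By Fatou's lemma $K$ is closed in $\cO$, so it is compact by Montel's theorem. Let $P=\C[z^{\pm1},w^{\pm1}]$. Let $\varphi_1,\varphi_2,\ldots$ be a list of the elements of $P$ with coefficients in $\mathbb Q+i\mathbb Q$, in which each of them occurs infinitely often.

\begin{lemma}\label{relations}
There are a number $c_0>0$ and polynomials
\[
\theta_0=1,\qquad \theta_j=z^{n_j}w^{m_j}-\beta_j\quad (j\geq1),
\]
where $n_j,m_j\geq1$ and $\beta_j\in P$, with the following properties. Put $c_j=j$ for $j\geq1$ and $K_j=\sum_{i=0}^jc_iK\theta_i$. Then
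\begin{enumerate}
\item[(a)] for every $j\geq0$, every function in $w-1+K_j$ has a $(1+K_j)$-free zero;
\item[(b)] $\beta_j=\varphi_j$ whenever $\varphi_j\in1+K_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0<\delta<1$ such that the closed disc $|w-1|\leq\delta$ lies in $R$. Choose $c_0$ such that $c_0|f(1,w)|<\delta$ on this disc for all $f\in K$. By Rouch\'e's theorem, for every $q\in w-1+K_0$ the function $q(1,\cdot)$ has a simple zero in the disc. No element of $1+K_0$ vanishes there. This is (a) for $j=0$.

Suppose that $\theta_0,\ldots,\theta_{j-1}$ have been found. Put $\beta_j=\varphi_j$ if $\varphi_j\in1+K_{j-1}$, and $\beta_j=1$ otherwise. Apply theorem \ref{step} to the compact sets $\cQ=w-1+K_{j-1}$, $\cB=1+K_{j-1}$ and $\cH=c_jK$, with $\beta=\beta_j$. The resulting $\theta_j$ satisfies (a), because $w-1+K_j=\cQ+\cH\theta_j$ and $1+K_j\subset\cB+\cO\theta_j$.
\end{proof}

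\noindent\textit{Proof of Theorem \ref{example}.} Define a seminorm on $P$ by
\[
\|f\|^2=\inf\Bigl\{\sum_jc_j^{-2}\|g_j\|_0^2\,;\, f=\sum_jg_j\theta_j \text{ (a finite sum)},\ g_j\in P\Bigr\}.
\]
This is a quotient seminorm of an inner product space. So the Hausdorff completion $V$ of $P$ is a complex Hilbert space. The following facts are immediate from the definition:
\begin{enumerate}
\item[(1)] Multiplication by $z^{\pm1}$ or $w^{\pm1}$ has norm at most $\rho$, since this is true for $\|\cdot\|_0$.
\item[(2)] $\|f\|\leq c_0^{-1}\|f\|_0$. Hence the $\varphi_j$ are dense, and $V$ is separable.
\item[(3)] $\|z^{n_j}w^{m_j}-\beta_j\|\leq1/j$ for $j\geq1$.
\item[(4)] If $f\in P$ and $\|f\|<1$, then $f\in K_j$ for all large $j$.
\end{enumerate}
By (1), multiplication by $z$ and by $w$ induces commuting invertible operators $T_1$ and $T_2$ on $V$ with $\|T_i^{\pm1}\|\leq\rho$. Let $x$ be the image of the constant $1$, and let $S$ be the semigroup generated by $T_1$ and $T_2$.

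(a) Let $\varphi$ be a member of our list with $\|\varphi-1\|<1$. By (4) and lemma \ref{relations}(b) we have $\varphi=\beta_j$ for infinitely many $j$. So by (3) the image of $\varphi$ lies in $\overline{Sx}$. By (2) these images are dense in the ball of radius $1$ with center $x$.

(b) Suppose that $\|z^aw^b-(w-1)\|<1$ for some $a,b\in\mathbb Z$. Then $z^aw^b\in w-1+K_j$ for some $j$, by (4). So $z^aw^b$ has a zero in $R\times R$, by lemma \ref{relations}(a). This is absurd.

In particular $V\neq0$, and $Sx$ is somewhere dense but not dense. By theorem \ref{curve} the space $V$ has infinite dimension.

(c) By theorem \ref{curve} with $k=1$, the orbit of $x$ under $T_1$ alone or under $T_2$ alone is nowhere dense. So by theorem \ref{general}(c) the set $\overline{Sx}$ is invariant under the group generated by $S$, and so is its complement. Both sets have interior points, and every orbit lies in one of them. Hence no orbit is dense. \qed

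\begin{remark}
Regarded as a real example, this pair violates the conclusion of theorem \ref{curve}(b). Indeed, let $l$ be a real eigenform. The forms $v\mapsto l(\lambda v)$, $\lambda\in\C\setminus\{0\}$, are then eigenforms too, and one of them vanishes at $x$. It would vanish on the somewhere dense set $Sx$, which is impossible. So $r=0$, and the only orthant is $V$. This completes table \ref{table}.
\end{remark}

\section{Applications to finitely generated abelian semigroups of matrices and operators}

We first show that our results contain \cite[Theorem 1.1]{AM1}. As in \cite{Sh}, we work in the algebra $A$.

\begin{corollary}[Abels and Manoussos]
Let $V$ be a finite dimensional real vector space, let $S\subset GL(V)$ be a finitely generated commutative semigroup and let $Sx$ be somewhere dense. Then $G$ is the Zariski closure of $S$, the map $g\mapsto gx$ is a diffeomorphism of $G$ onto the open set $\Omega$, and the closure of $S$ in $G$ is a group containing $G^0$.
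\end{corollary}

\begin{proof}
We have $Ax=V$. An operator which commutes with $S$ is therefore determined by its value at $x$. So $a\mapsto ax$ is a linear isomorphism $A\to V$, and $A$ is the commutant of $S$. Hence $G=A\cap GL(V)$, and $G$ is mapped onto $\Omega$. The semigroup $S$ is somewhere dense in $A$, so it is Zariski dense in $G$. By theorem \ref{general}(b) its closure contains $G^0$. In the notation of section 3, the sets $A_\varepsilon^*$ are the components of $G$, so $G/G^0$ is finite. Thus $\overline S/G^0$ is a subsemigroup of a finite group, and hence a group.
\end{proof}

The next criterion needs neither invertibility nor algebraic dependence.

\begin{corollary}
Let $S\subset L(V)$ be a finitely generated commutative semigroup whose cyclic vectors form a connected dense set. Then every somewhere dense orbit of $S$ is dense.
\end{corollary}

\begin{proof}
By lemma \ref{stable} and corollary \ref{component} the closure of such an orbit contains $\Omega$.
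\end{proof}

Finally, theorems \ref{curve} and \ref{example} give the exact range in which the theorem of Bourdon and Feldman holds for complex semigroups.

\begin{corollary}
The minimal number of commuting operators on a complex Hilbert space which generate a semigroup with an orbit that is neither dense nor nowhere dense is two. The minimal Krull dimension of the algebra spanned by such a semigroup is also two. Both minima are attained by invertible operators.
\end{corollary}

Two questions remain open. We do not know whether theorem \ref{general}(c) holds without the assumption that no generator can be omitted. By theorem \ref{curve} it does hold if any two generators are algebraically dependent. And for non-invertible generators we have shown that the interior of $\overline{Sx}$ is invariant under positive scalars, but not that $\overline{Sx}$ itself is.

\end{document}
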